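\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\Res}{\operatorname{Res}}

\title[A short proof of the KdV approximation]{A short proof of the KdV approximation for internal waves with a free surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Duch\^ene on long waves in two layers of fluid with a free surface. It states that a bounded solution of the full Euler system is the sum of four waves governed by uncoupled Korteweg--de Vries equations, up to an error $\cO(\eps\sqrt t)$ for $t\le T/\eps$, and up to an error $\cO(\eps)$ if the initial data are localized. We keep the original hypotheses, norms and rates. The two flows are compared directly, by one energy estimate for a Hamiltonian Boussinesq system. This system is ill-posed and its energy is indefinite, but the energy is coercive up to an error $\cO(\eps^2)$ on the functions that we compare, which is enough. No symmetrization, Cauchy theory for a coupled model, or secular growth lemma is needed. The expansion of the Euler system is proved as well, so that the only dispersive result we quote is the global well-posedness of the KdV equation for smooth data.
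\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation of the problem}
Consider two layers of ideal fluid over a flat bottom, the lighter one on top and bounded above by a free surface. The flow is two-dimensional, and irrotational in each layer. Let $\gamma\in(0,1)$ be the ratio of the upper to the lower density, and $\delta>0$ the ratio of the upper to the lower depth. In the long wave regime, the relative amplitudes of the waves and the square of the ratio of depth to wavelength are of the same small size $\eps$. The linear theory then has four wave speeds. One expects each of the four waves to obey its own Korteweg--de Vries (KdV) equation on the time scale $1/\eps$; see Kakutani--Yamasaki~\cite{KY} and Craig--Guyenne--Kalisch~\cite{CGK} for formal derivations.

For a single layer, the KdV approximation was justified by Craig~\cite{Craig}, Schneider--Wayne~\cite{SW} and Bona--Colin--Lannes~\cite{BCL}, among others. Ben Youssef--Colin~\cite{BYC} treated dispersive perturbations of general hyperbolic systems. The two-layer theorem is due to Duch\^ene~\cite[Theorem~3.1]{D12}, who followed the method of~\cite{BCL}. His proof starts from the consistency result of~\cite{D10}. It builds symmetric Boussinesq/Boussinesq systems, solves them on the long time scale, and compares their solutions first with the Euler flow and then with a WKB expansion. The corrector in this expansion is controlled by the secular growth estimates of Lannes~\cite{Lannes} and by a weighted estimate from~\cite{SW}. The same scheme is carried to higher order, under a rigid lid, in~\cite{D14}. We know of no shorter proof of the two-layer theorem. More recent works~\cite{HKY,HY,KL,HG} obtain KdV limits at low regularity, but for semilinear models with two wave speeds.

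The purpose of this article is to show that most of these steps can be removed.

\subsection{Main results and outline of the paper}
The theorem, restated below as Theorem~\ref{th:main}, concerns Euler solutions that are assumed bounded in a high Sobolev norm. We use this bound not only to estimate remainders, but also in place of the coercivity of an energy.

In Section~\ref{sec:model} we write the Euler system, up to $\cO(\eps^2)$, as a Hamiltonian Boussinesq system (Proposition~\ref{pr:cons}). We then show that two bounded approximate solutions of this system stay close, although its Cauchy problem is ill-posed (Proposition~\ref{pr:stab}). In Section~\ref{sec:kdv} we insert the sum of four KdV waves $u_j$, with an explicit local correction, into the same system (Proposition~\ref{pr:app}). This yields
\[
|\text{error at time }t|_{H^s}\ \le\ C_0\,\eps\Big(1+\sum_{j<k}\int_0^t|u_ju_k|_{H^{s+1}}\,dt'\Big).
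\]
Both rates follow from this inequality, since waves with different speeds overlap little (Lemma~\ref{le:int}). The elliptic estimate behind Proposition~\ref{pr:cons} is proved in the Appendix. The origin of each ingredient is discussed in Section~\ref{sec:disc}.

\subsection{The full Euler system}
As in~\cite{D12}, the three small parameters are all taken equal to $\eps\in(0,1]$. In dimensionless variables the layers are
\[
\Omega_1=\{\eps\zeta_2<z<1+\eps\zeta_1\},\qquad \Omega_2=\{-1/\delta<z<\eps\zeta_2\}.
\]
Set $\eta_1=\zeta_1-\zeta_2$, $\eta_2=\zeta_2$, $d_1=1$ and $d_2=1/\delta$. The thicknesses $h_\ell=d_\ell+\eps\eta_\ell$ are assumed to be at least $h_{\min}>0$. The potential $\phi_\ell$ satisfies $\nabla\phi_\ell\in H^1(\Omega_\ell)$, solves $(\eps\p_x^2+\p_z^2)\phi_\ell=0$, and equals $\psi_\ell$ on the top of $\Omega_\ell$. Define
\[
p_\ell=\p_x\psi_\ell,\qquad
G_\ell=\big(\p_z\phi_\ell-\eps^2\p_x\zeta_\ell\,\p_x\phi_\ell\big)\big|_{\text{top of }\Omega_\ell},\qquad
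H=\p_x\big(\phi_1|_{z=\eps\zeta_2}\big).
\]
The remaining boundary conditions are $\p_z\phi_2=0$ on the bottom and $\p_z\phi_1-\eps^2\p_x\zeta_2\,\p_x\phi_1=G_2$ on the interface. The full Euler system~\cite{D10,D12} reads
\begin{equation}\label{euler}
\left\{\begin{aligned}
&\p_t\zeta_1=\eps^{-1}G_1,\qquad \p_t\zeta_2=\eps^{-1}G_2,\\
&\p_tp_1+\p_x\big(\zeta_1+\tfrac\eps2p_1^2-\eps^2\cN_1\big)=0,\\
&\p_t(p_2-\gamma H)+\p_x\big((1-\gamma)\zeta_2+\tfrac\eps2(p_2^2-\gamma H^2)-\eps^2\cN_2\big)=0,
\end{aligned}\right.
\end{equation}
where
\[
\cN_1=\frac{(\eps^{-1}G_1+\eps p_1\p_x\zeta_1)^2}{2(1+\eps^3(\p_x\zeta_1)^2)},\qquad
\cN_2=\frac{(\eps^{-1}G_2+\eps p_2\p_x\zeta_2)^2-\gamma(\eps^{-1}G_2+\eps H\p_x\zeta_2)^2}{2(1+\eps^3(\p_x\zeta_2)^2)}.
\]
Fix $a_1\in\RR$ and $a_2,b_1\ge0$, and define $v_1,v_2$ by
\begin{equation}\label{defv}
p_1=v_1-\eps b_1\p_x^2v_1-\eps a_1\p_x^2v_2,\qquad p_2=v_2-\eps a_2\p_x^2v_2 .
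\end{equation}
The following hypothesis, which is that of~\cite[Theorem~3.1]{D12}, is in force throughout.

\begin{assumption}\label{ass}
We are given $s>3/2$, $T>0$ and a solution of~\eqref{euler} on $[0,T/\eps]$ such that $V=(\eta_1,\eta_2,v_1,v_2)$ satisfies
\[
|V|_{L^\infty([0,T/\eps];H^{s+5})}+|\p_tV|_{L^\infty([0,T/\eps];H^{s+4})}\le M .
\]
\end{assumption}

\begin{remark}[Notation]
The letter $C_0$ denotes constants that depend only on $s$, $T$, $a_1$, $a_2$, $b_1$ and on upper bounds for $M$, $\frac1{\gamma(1-\gamma)}$ and $\delta+\frac1\delta$. (The first five parameters are left implicit in the statement of~\cite[Theorem~3.1]{D12}; they enter through the propositions from which it is deduced.) We write
\[
f=\cO_\sigma(\alpha)\qquad\text{if}\qquad |f|_{L^\infty([0,T/\eps];H^\sigma)}\le C_0\,\alpha .
\]
Whenever we evaluate a function at a given time, its time derivative is bounded in $L^2$. We use its continuous representative, for which such bounds hold at every $t$. We set $\langle\xi\rangle=(1+\xi^2)^{1/2}$, $\Lambda=(1-\p_x^2)^{1/2}$ and $|f|_{H^{s+1}_\eps}^2=|f|_{H^s}^2+\eps|f|_{H^{s+1}}^2$, and denote the $L^2$ product by $(\cdot,\cdot)$. We use freely that $H^\sigma(\RR)$ is an algebra for $\sigma>1/2$.
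\end{remark}

\section{Derivation and analysis of a Boussinesq/Boussinesq model}\label{sec:model}

\subsection{A Hamiltonian model}
For $Y\in\RR^4$, introduce the symmetric matrices
\begin{gather*}
S_0=\begin{pmatrix}\gamma&\gamma&0&0\\ \gamma&1&0&0\\0&0&\gamma&0\\0&0&0&\frac1\delta\end{pmatrix},\qquad
S_1(Y)=\begin{pmatrix}0&0&\gamma Y_3&0\\0&0&0&Y_4\\ \gamma Y_3&0&\gamma Y_1&0\\0&Y_4&0&Y_2\end{pmatrix},\\
J=\begin{pmatrix}0&0&\frac1\gamma&0\\0&0&0&1\\ \frac1\gamma&0&0&0\\0&1&0&0\end{pmatrix},\qquad
B=\begin{pmatrix}0&0&0&0\\0&0&0&0\\0&0&\frac\gamma3&\frac\gamma{2\delta}\\[2pt]0&0&\frac\gamma{2\delta}&\frac1{3\delta^3}+\frac\gamma{\delta^2}\end{pmatrix}.
\end{gather*}
The matrix $S_0$ and the lower right block of $B$ are positive definite, and $S_1(Y)\tilde Y=S_1(\tilde Y)Y$. Our model is $\Res(Y)=0$, where
\[
\Res(Y)=\p_tY+J\p_x\big(S_0Y+\eps N(Y)\big),\qquad N(Y)=\tfrac12S_1(Y)Y+B\p_x^2Y .
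\]
Observe that
\begin{equation}\label{Nlip}
Y=\cO_{s+3}(1),\quad \tilde Y=Y+\cO_{s+3}(\eps)\qquad\Longrightarrow\qquad N(\tilde Y)=N(Y)+\cO_{s+1}(\eps).
\end{equation}

\begin{proposition}\label{pr:cons}
There are $\eps_0=1/C_0$ and a constant matrix $D$, with $|D|\le C_0$, such that for $\eps\le\eps_0$ one can find a function $Y$ with
\[
Y=V+\cO_{s+3}(\eps),\qquad Y=V+\eps D\p_x^2V+\cO_{s+1}(\eps^2),\qquad \Res(Y)=\cO_s(\eps^2).
\]
\end{proposition}

The function $Y$ is the low frequency part of $(\eta_1,\eta_2,p_1,p_2+\gamma p_1-\gamma H)$. The proof is given in Appendix~\ref{app}.

\subsection{A stability result}
At high frequencies the matrix $S_0-\eps\xi^2B$ is indefinite, and the model is linearly ill-posed. This does no harm, because we never solve it.

\begin{proposition}\label{pr:stab}
Suppose that $Y$ and $\tilde Y$ are $\cO_{s+3}(1)$, and that $\p_tY$ and $\p_t\tilde Y$ are $\cO_s(1)$. Then $r=Y-\tilde Y$ satisfies, for $0\le t\le T/\eps$,
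\[
|r(t)|_{H^s}\le C_0\Big(\eps+|r(0)|_{H^s}+\int_0^t|\Res(Y)-\Res(\tilde Y)|_{H^s}\,dt'\Big).
\]
\end{proposition}

\begin{proof}
Let $P=S_1\big(\frac{Y+\tilde Y}2\big)$, and let $L$ be the symmetric operator $S_0+\eps(P+B\p_x^2)$. Since $N(Y)-N(\tilde Y)=Pr+B\p_x^2r$, the function $\rho=\Lambda^sr$ solves
\[
\p_t\rho+J\p_xL\rho=g,\qquad g=\Lambda^s\big(\Res(Y)-\Res(\tilde Y)\big)-\eps J\p_x[\Lambda^s,P]r .
\]
By the mean value theorem, $|\xi|\,|\langle\xi\rangle^s-\langle\xi'\rangle^s|\le C\langle\xi-\xi'\rangle^{s+1}\langle\xi'\rangle^s$. Young's inequality then gives
\[
|\p_x[\Lambda^s,P]r|_{L^2}\le C|P|_{H^{s+2}}|r|_{H^s}\le C_0|\rho|_{L^2}.
\]
We have $\rho\in L^\infty H^3$ and $\p_t\rho\in L^\infty L^2$, so we may differentiate $(L\rho,\rho)$. As $J\p_x$ is skew-symmetric,
\begin{equation}\label{energy}
\frac d{dt}(L\rho,\rho)=2(L\rho,g)+\eps\big((\p_tP)\rho,\rho\big),\qquad\text{and}\quad |\p_tP|_{L^\infty}\le C_0 .
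\end{equation}

Here is the main point. We already know that $\rho$ is bounded in $H^2$, so that
\[
|L\rho-S_0\rho|_{L^2}\le C_0\eps,\qquad\text{hence}\qquad \big|(L\rho,\rho)-(S_0\rho,\rho)\big|\le C_0\eps|\rho|_{L^2}.
\]
For a large enough constant $K$, the quantity $(L\rho,\rho)+K\eps^2$ is therefore positive, whatever the sign of $B$. Its square root $E$ is comparable to $|\rho|_{L^2}+\eps$, and $|L\rho|_{L^2}\le C_0E$. Now~\eqref{energy} yields
\[
\frac{dE}{dt}\le C_0\big(\eps E+|\Res(Y)-\Res(\tilde Y)|_{H^s}\big),
\]
and Gronwall's lemma concludes, since $\eps t\le T$.
\end{proof}

\section{The KdV approximation}\label{sec:kdv}

The matrix $A=JS_0$ is self-adjoint for the scalar product defined by $S_0$. Its eigenvalues are the roots of $\delta c^4-(1+\delta)c^2+1-\gamma$. They are distinct and nonzero:
\[
(c_1,c_2,c_3,c_4)=(c_+,-c_+,c_-,-c_-),\qquad c_\pm^2=\frac{1+\delta\pm\sqrt{(1-\delta)^2+4\gamma\delta}}{2\delta}.
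\]
Eigenvectors with $\e_i\cdot S_0\e_j=\delta_{ij}$ are given by
\[
\e_i=\frac{\pm1}{\sqrt{2\gamma+2\delta(c_i^2-1)^2}}\Big(\frac1{c_i},\ c_i-\frac1{c_i},\ 1,\ \delta(c_i^2-1)\Big),
\]
where we take the sign $+$ for $i=1,2$ and $-$ for $i=3,4$. We set
\begin{equation}\label{coefs}
\lambda_i=c_i\,\e_i\cdot S_1(\e_i)\e_i,\qquad \mu_i=c_i\,\e_i\cdot B\e_i\ne0 .
\end{equation}
These are the vectors and coefficients of~\cite[Section~3.1]{D12}. They are continuous in $(\gamma,\delta)$, so $1/|\mu_i|\le C_0$ and $1/|c_j-c_k|\le C_0$ for $j\neq k$.

\begin{theorem}[Duch\^ene~\cite{D12}]\label{th:main}
Under Assumption~\ref{ass}, let $V^0=V|_{t=0}$ and let $u_1,\dots,u_4$ solve
\begin{equation}\label{kdv}
\p_tu_i+c_i\p_xu_i+\eps\lambda_iu_i\p_xu_i+\eps\mu_i\p_x^3u_i=0,\qquad u_i|_{t=0}=\e_i\cdot S_0V^0 .
\end{equation}
Then $U=\sum_{i=1}^4u_i\e_i$ satisfies
\[
|V-U|_{L^\infty([0,t];H^{s+1}_\eps)}\le C_0\,\eps\sqrt t\qquad\text{for all }t\in[0,T/\eps].
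\]
If in addition $(1+x^2)V^0\in H^{s+4}$, then
\[
|V-U|_{L^\infty([0,T/\eps];H^{s+1}_\eps)}\le C_0'\,\eps,
\]
where $C_0'$ depends on the same quantities as $C_0$ and on $|(1+x^2)V^0|_{H^{s+4}}$.
\end{theorem}

We use the following classical fact~\cite{BSm,BSc}. If $\mu\ne0$, $\sigma\ge2$ and $f^0\in H^\sigma$, then the equation
\begin{equation}\label{kdvslow}
\p_\tau f+\lambda f\p_yf+\mu\p_y^3f=0,\qquad f|_{\tau=0}=f^0,
\end{equation}
has a unique global solution $f\in C(\RR;H^\sigma)$. Its norm in $L^\infty([0,T];H^\sigma)$ is bounded in terms of $\sigma$, $T$ and upper bounds for $|f^0|_{H^\sigma}$, $|\lambda|$ and $|\mu|+1/|\mu|$. (The conservation laws bound $\lambda f$ in $H^2$, and the higher norms grow at a rate at most $C|\lambda\p_yf|_{L^\infty}$.) Hence $u_i(t,x)=f_i(\eps t,x-c_it)$, where $f_i$ solves~\eqref{kdvslow} with $(\lambda,\mu)=(\lambda_i,\mu_i)$, and
\begin{equation}\label{kdvbound}
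|f_i|_{L^\infty([0,T];H^{s+5})}+|\p_\tau f_i|_{L^\infty([0,T];H^{s+2})}\le C_0 .
\end{equation}
In other words, $u_i=\cO_{s+5}(1)$ and $(\p_t+c_i\p_x)u_i=\cO_{s+2}(\eps)$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
We rely on Proposition~\ref{pr:app} and Lemma~\ref{le:int} below. The error $R=V-U$ vanishes at $t=0$, and both $R$ and $\p_tR$ are $\cO_{s+2}(1)$. Thus
\begin{equation}\label{trivial}
|R(t)|_{H^{s+2}}\le C_0\min(1,t)\le C_0\min(1,\sqrt t).
\end{equation}
This proves the theorem if $\eps>\eps_0$, so we assume $\eps\le\eps_0$. By interpolation, $\sqrt\eps|R|_{H^{s+1}}\le|R|_{H^s}+\eps|R|_{H^{s+2}}$. In view of~\eqref{trivial}, it suffices to prove both estimates in $H^s$.

Let $Y$ and $\tilde U$ be given by Propositions~\ref{pr:cons} and~\ref{pr:app}. They are $\cO_{s+3}(1)$ and their residuals are $\cO_s(1)$, so their time derivatives are $\cO_s(1)$. Moreover $Y-\tilde U=R+\cO_s(\eps)$. Since $\eps^2t\le\eps T$, Proposition~\ref{pr:stab} gives
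\[
|R(t)|_{H^s}\le C_0\,\eps\Big(1+\sum_{j<k}\int_0^t|u_ju_k|_{H^{s+1}}\,dt'\Big).
\]
By Lemma~\ref{le:int}, this is at most $C_0\eps(1+\sqrt t)$ in general, and at most $C_0'\eps$ for localized data.

It remains to prove the first estimate for $t\le1$. The function $\tilde R=Y-\eps D\p_x^2V-U$ satisfies
\[
\tilde R=R+\cO_s(\eps^2),\qquad (\p_t+A\p_x)\tilde R=\cO_s(\eps).
\]
Indeed, the second relation holds for each of the three terms of $\tilde R$, by Proposition~\ref{pr:cons}, Assumption~\ref{ass} and~\eqref{kdvbound} respectively. In the basis $(\e_i)$ it consists of four transport equations, so $|R(t)|_{H^s}\le C_0(\eps^2+\eps t)$. Together with~\eqref{trivial}, this gives
\[
|R(t)|_{H^s}\le C_0\big(\eps t+\min(\eps^2,t)\big)\le 2C_0\,\eps\sqrt t\qquad(t\le 1).\qedhere
\]
\end{proof}

\subsection{The approximate solution}
The action of the $j$th wave alone on the $i$th mode is described by
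\[
N_{ij}=\e_i\cdot N(u_j\e_j)=\tfrac12\big(\e_i\cdot S_1(\e_j)\e_j\big)u_j^2+(\e_i\cdot B\e_j)\,\p_x^2u_j .
\]
The diagonal terms are those of the KdV equations. The other ones are removed by setting
\[
\tilde U=U+\eps\sum_{i\ne j}\frac{c_i}{c_j-c_i}\,N_{ij}\,\e_i .
\]

\begin{proposition}\label{pr:app}
One has $\tilde U=U+\cO_{s+3}(\eps)$ and
\[
\Res(\tilde U)=\eps\sum_{j<k}\p_x(u_ju_k)\,JS_1(\e_j)\e_k+\cO_s(\eps^2).
\]
\end{proposition}

\begin{proof}
By~\eqref{kdvbound}, $N_{ij}=\cO_{s+3}(1)$, which is the first claim, and $(\p_t+c_j\p_x)N_{ij}=\cO_s(\eps)$. Therefore
\[
(\p_t+c_i\p_x)N_{ij}=(c_i-c_j)\p_xN_{ij}+\cO_s(\eps).
\]
By~\eqref{coefs}, equation~\eqref{kdv} reads $(\p_t+c_i\p_x)u_i=-\eps c_i\p_xN_{ii}$. Also, any $F\in\RR^4$ satisfies $JF=\sum_i(\e_i\cdot S_0JF)\e_i=\sum_ic_i(\e_i\cdot F)\e_i$. Hence
\[
(\p_t+A\p_x)\tilde U=-\eps\sum_{i,j}c_i\,\p_xN_{ij}\,\e_i+\cO_s(\eps^2)=-\eps J\p_x\sum_jN(u_j\e_j)+\cO_s(\eps^2).
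\]
It remains to add $\eps J\p_xN(\tilde U)$, using that, by~\eqref{Nlip},
\[
N(\tilde U)=\sum_jN(u_j\e_j)+\sum_{j<k}u_ju_k\,S_1(\e_j)\e_k+\cO_{s+1}(\eps).\qedhere
\]
\end{proof}

\subsection{The interaction of two waves}

\begin{lemma}\label{le:int}
For $j\ne k$ and $0\le t\le T/\eps$,
\[
\int_0^t|u_ju_k|_{H^{s+1}}\,dt'\le C_0\sqrt t .
\]
If $(1+x^2)V^0\in H^{s+4}$, then $|u_ju_k(t)|_{H^{s+1}}\le C_0'/(1+t^2)$, so that the integral is at most $C_0'$.
\end{lemma}

\begin{proof}
Choose an integer $n\in[s+1,s+2]$ and define
\[
\varphi_j(y)=\sum_{a=0}^n\Big(|\p_y^af_j(0,y)|+\int_0^T|\p_\tau\p_y^af_j(\tau,y)|\,d\tau\Big).
\]
Then $|\varphi_j|_{L^2}\le C_0$ by~\eqref{kdvbound}, and $|\p_x^au_j(t,x)|\le\varphi_j(x-c_jt)$ for $a\le n$. By Leibniz's rule and a linear change of variables,
\[
\int_0^{T/\eps}|u_ju_k|_{H^n}^2\,dt\le C\iint_{\RR^2}\varphi_j(x-c_jt)^2\varphi_k(x-c_kt)^2\,dx\,dt
=C\,\frac{|\varphi_j|_{L^2}^2|\varphi_k|_{L^2}^2}{|c_j-c_k|}.
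\]
The first claim follows from the Cauchy--Schwarz inequality in time.

For the second claim, we first show that $yf$ and $y^2f$ are bounded by $C_0'$ in $L^\infty([0,T];H^{s+1})$, for $f=f_j$. If $\omega(y)$ is bounded together with all its derivatives, then~\eqref{kdvslow} gives
\[
(\p_\tau+\mu\p_y^3)(\omega f)=-\lambda(\p_yf)\,\omega f+\mu\big(3\p_y^2(\omega'f)-3\p_y(\omega''f)+\omega'''f\big).
\]
The group $e^{-\tau\mu\p_y^3}$ is unitary on $H^\sigma$. For $\sigma\in\{s+1,s+3\}$, Duhamel's formula and Gronwall's lemma thus yield
\begin{equation}\label{weight}
|\omega f|_{L^\infty H^\sigma}\le C_0\Big(|\omega f(0)|_{H^\sigma}+\sum_{a=1}^3|\omega^{(a)}f|_{L^\infty H^{\sigma+2}}\Big).
\end{equation}
Let $q(y)=\nu^{-2}(1-\cos\nu y)$ with $0<\nu\le1$. The functions $q''$, $q'/(1+y^2)$ and $q/(1+y^2)$ are bounded together with all their derivatives, uniformly in $\nu$. Apply~\eqref{weight} first with $(\omega,\sigma)=(q',s+3)$ and then with $(\omega,\sigma)=(q,s+1)$. This gives
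\[
|q'f|_{L^\infty H^{s+3}}+|qf|_{L^\infty H^{s+1}}\le C_0' .
\]
As $\nu\to0$ we have $q'\to y$ and $q\to y^2/2$, and the announced bounds follow.

Finally, let $y_j=x-c_jt$. Then $(c_k-c_j)t=y_j-y_k$, so that
\[
(c_k-c_j)^2t^2\,u_ju_k=(y_j^2u_j)\,u_k-2(y_ju_j)(y_ku_k)+u_j\,(y_k^2u_k).
\]
The right-hand side is bounded in $H^{s+1}$, and so is $u_ju_k$.
\end{proof}

\subsection{Discussion}\label{sec:disc}
Taken separately, most of the ingredients are known. Hamiltonian long wave expansions for two layers are due to Craig--Guyenne--Kalisch~\cite{CGK}, and the matrices $S_0$ and $S_1$ appear in~\cite{D12} as part of a symmetrizer. The form $(L\rho,\rho)$ is a relative energy in the spirit of Dafermos~\cite{Daf}. Bauer--D\"ull--Schneider~\cite{BDS} use such an energy to justify the KdV equation for a Boussinesq equation, where it is coercive. The correction $\tilde U-U$ is the local part of the WKB corrector of~\cite{BCL,D12}, and can be viewed as a normal form step; compare~\cite{Bam}. The first half of Lemma~\ref{le:int} is the classical transversality estimate. It plays the role of the bounds of~\cite{Lannes}, and bilinear estimates of this kind are central in~\cite{HKY,HY,KL}. Persistence of decay for KdV goes back to Kato~\cite{Kato}; see also~\cite{SW}. The Appendix follows the usual method of approximate solutions in a flattened strip~\cite{BCL,BLS,D10}.

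What we add is the observation that coercivity up to $\cO(\eps^2)$ suffices, and that the assumed bound on the Euler solution provides it. This removes the symmetric models and their Cauchy theory. Moreover, the products $u_ju_k$ are left as source terms, so that no growing corrector has to be built, differentiated and estimated.

We have proved Proposition~\ref{pr:cons}, rather than quoted it, for a reason of regularity. When $a_2$ or $b_1$ is positive, Assumption~\ref{ass} and~\eqref{defv} bound $p_\ell$ only in $H^{s+3}$, which is less than the expansions of~\cite{D10} require.

As in~\cite{D12}, the existence of the bounded Euler solution is a hypothesis. Our argument does not replace the results of~\cite{D12} on the symmetric Boussinesq/Boussinesq systems themselves, which approximate the flow at the better rate $\cO(\eps^2t)$.

\appendix
\section{Proof of Proposition~\ref{pr:cons}}\label{app}

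\subsection{Estimates in one layer}
Fix a time and a layer, and drop the index $\ell$. Parametrize the layer by $z=b(x)+\theta h(x)$, $0<\theta<1$, where $b$ is its lower boundary. Let $\chi=\p_x(b+\theta h)=\cO_{s+4}(\eps)$. In this appendix, the bounds $\cO_\sigma$ are uniform in $\theta$. Regard $u=\p_x\phi$ and $w=\eps^{-1}\p_z\phi$ as functions of $(x,\theta)$, and set
\[
X=u+\eps\chi w=\p_x\big[\phi(x,b+\theta h)\big],\qquad Z=w-\chi u .
\]
These functions belong to $H^1(\RR\times(0,1))$. The chain rule and Laplace's equation give
\begin{equation}\label{CR}
\p_\theta X=\eps\p_x(hw),\qquad \p_\theta Z=-\p_x(hu).
\end{equation}
By the boundary conditions and the first line of~\eqref{euler}, the traces at $\theta=0,1$ are
\[
X_\ell(1)=p_\ell,\quad X_1(0)=H,\qquad Z_2(0)=0,\quad Z_2(1)=Z_1(0)=\p_t\zeta_2,\quad Z_1(1)=\p_t\zeta_1 .
\]
We compare $(X,Z)$ with
\[
Z^a=Z(0)-\theta d\,\p_xv,\qquad X^a=p-\eps d\int_\theta^1\p_xZ^a\,d\theta' .
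\]
By Assumption~\ref{ass} and~\eqref{defv}, we have $Z^a=\cO_{s+4}(1)$ and $X^a=v+\cO_{s+3}(\eps)$.

\begin{lemma}\label{le:ell}
If $\eps\le\eps_0=1/C_0$, then $Z=Z^a+\cO_{s+2}(\eps)$ and $X=X^a+\cO_{s+1}(\eps^2)$.
\end{lemma}

\begin{proof}
Let $\kappa=h/(d(1+\eps\chi^2))$, so that $\kappa-1$ and $\kappa\chi$ are $\cO_{s+4}(\eps)$. Solving for $u$ and $w$, we find $hu=d(X+F_1)$ and $hw=d(Z+F_2)$, with
\[
F_1=(\kappa-1)X-\eps\kappa\chi Z,\qquad F_2=(\kappa-1)Z+\kappa\chi X .
\]
Let $F_0=F_1+X^a-v$. By~\eqref{CR}, the differences $\alpha=X-X^a$ and $\beta=Z-Z^a$ solve
\begin{equation}\label{diff}
\p_\theta\alpha=\eps d\,\p_x(\beta+F_2),\qquad \p_\theta\beta=-d\,\p_x(\alpha+F_0),\qquad \alpha(1)=\beta(0)=0 .
\end{equation}
After a Fourier transform in $x$, this implies
\[
\p_\theta\big(\hat\alpha\,\overline{\hat\beta}\big)=i\xi d\,\big(|\hat\alpha|^2+\eps|\hat\beta|^2+\hat\alpha\,\overline{\hat F_0}+\eps\hat F_2\,\overline{\hat\beta}\big).
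\]
The left-hand side has integral zero over $(0,1)$. By the Cauchy--Schwarz inequality, for almost every $\xi$,
\begin{equation}\label{ellen}
\int_0^1\big(|\hat\alpha|^2+\eps|\hat\beta|^2\big)\,d\theta\le\int_0^1\big(|\hat F_0|^2+\eps|\hat F_2|^2\big)\,d\theta .
\end{equation}

For $n\ge1$, let $\|f\|_n$ be the $L^2_{\xi,\theta}$ norm of $\min(\langle\xi\rangle,n)^{s+3}\hat f$. The quantity $I_n=\|\alpha\|_n+\sqrt\eps\|\beta\|_n$ is finite. Since $\min(\langle\xi\rangle,n)\le2\langle\xi-\xi'\rangle\min(\langle\xi'\rangle,n)$, Young's inequality gives $\|gf\|_n\le C\sup_\theta|g|_{H^{s+4}}\|f\|_n$, with $C$ independent of $n$. Hence~\eqref{ellen} yields
\[
I_n\le2\big(\|F_0\|_n+\sqrt\eps\|F_2\|_n\big)\le C_0\eps\big(1+\|X\|_n+\sqrt\eps\|Z\|_n\big)\le C_0\eps(1+I_n).
\]
For $\eps\le\eps_0$ we deduce $I_n\le C_0\eps$, and we let $n\to\infty$. In $L^2((0,1);H^{s+3})$, the functions $X$ and $Z$ are then bounded by $C_0$, while $\alpha$, $F_0$ and $F_2$ are bounded by $C_0\eps$. Integrating the second equation of~\eqref{diff} in $\theta$ gives $\beta=\cO_{s+2}(\eps)$. Integrating the first one then gives $\alpha=\cO_{s+1}(\eps^2)$.
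\end{proof}

\subsection{Expansion of the equations}
We write $f\simeq g$ for $f=g+\cO_{s+1}(\eps^2)$, and denote $x$-derivatives by primes. In the lower layer, Lemma~\ref{le:ell} gives $\p_t\zeta_2=Z_2(1)=-v_2'/\delta+\cO_{s+2}(\eps)$. Inserting this value of $Z_1(0)$ in $X_1^a$, we get
\[
X_1\simeq p_1+\eps\Big(\frac{1-\theta^2}2v_1''+\frac{1-\theta}\delta v_2''\Big),\qquad
X_2\simeq p_2+\eps\,\frac{1-\theta^2}{2\delta^2}v_2'' .
\]
Since $H=X_1(0)$, the function $m=p_2+\gamma(p_1-H)$ satisfies
\[
m\simeq p_2-\eps\gamma\Big(\frac12v_1''+\frac1\delta v_2''\Big).
\]
Let $W=(\eta_1,\eta_2,p_1,m)$. By~\eqref{defv}, there is a constant matrix $D$ such that
\begin{equation}\label{WV}
W\simeq V+\eps D\p_x^2V .
\end{equation}

Let $Q_\ell=\int_0^1hu\,d\theta$ be the flux through the layer $\ell$. The second equation of~\eqref{CR} shows that $\p_t\eta_\ell+\p_xQ_\ell=0$. As $hu=h(X-\eps\chi Z)/(1+\eps\chi^2)\simeq hX$, we have
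\begin{align*}
Q_1&\simeq p_1+\eps\Big(\eta_1v_1+\frac13v_1''+\frac1{2\delta}v_2''\Big),\\
Q_2&\simeq\frac{p_2}\delta+\eps\Big(\eta_2v_2+\frac1{3\delta^3}v_2''\Big)
\simeq\frac m\delta+\eps\Big(\eta_2v_2+\frac\gamma{2\delta}v_1''+\Big(\frac1{3\delta^3}+\frac\gamma{\delta^2}\Big)v_2''\Big).
\end{align*}
The last two equations of~\eqref{euler} are equivalent to $\p_tp_1+\p_xK_1=0$ and $\p_tm+\p_xK_2=0$, with
\begin{align*}
K_1&=\zeta_1+\tfrac\eps2p_1^2-\eps^2\cN_1\ \simeq\ \eta_1+\eta_2+\tfrac\eps2v_1^2,\\
K_2&=\gamma K_1+(1-\gamma)\zeta_2+\tfrac\eps2(p_2^2-\gamma H^2)-\eps^2\cN_2\ \simeq\ \gamma\eta_1+\eta_2+\tfrac\eps2v_2^2 .
\end{align*}
Here we used that $p_\ell-v_\ell$ and $H-v_1$ are $\cO_{s+1}(\eps)$, and that $\cN_\ell=\cO_{s+1}(1)$ because $\eps^{-1}G_\ell=\p_t\zeta_\ell$. With $\cF=(\gamma K_1,K_2,\gamma Q_1,Q_2)$, these four conservation laws and four expansions read
\begin{equation}\label{cons}
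\p_tW+J\p_x\cF=0,\qquad \cF\simeq S_0W+\eps N(V).
\end{equation}

\subsection{The frequency cut-off}
The remainder in~\eqref{WV} is controlled only in $H^{s+1}$. We therefore set $Y=\Pi W$, where $\Pi$ is the Fourier projection onto $\{\eps\xi^2\le1\}$. For every $\sigma$,
\[
|\Pi f|_{H^{\sigma+2}}\le2\eps^{-1}|f|_{H^\sigma},\qquad |(1-\Pi)f|_{H^\sigma}\le\eps|f|_{H^{\sigma+2}} .
\]
Applying $\Pi$ to~\eqref{WV}, and recalling that $V=\cO_{s+5}(1)$, we obtain both $Y=V+\cO_{s+3}(\eps)$ and $Y\simeq V+\eps D\p_x^2V$. Since $N(V)=\cO_{s+3}(1)$, we have $\eps\Pi N(V)\simeq\eps N(V)$, and $\eps N(V)\simeq\eps N(Y)$ by~\eqref{Nlip}. Applying $\Pi$ to~\eqref{cons} thus gives
\[
\p_tY+J\p_x\Pi\cF=0,\qquad \Pi\cF\simeq S_0Y+\eps N(Y).
\]
Hence $\Res(Y)=\cO_s(\eps^2)$, and Proposition~\ref{pr:cons} is proved.\qed

\end{document}
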